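\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\N}{\mathbb N}
\newcommand{\esp}{\mathbb E}
\newcommand{\calN}{\mathcal N}
\newcommand{\indd}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Av}{Av}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title[Weighted Bernoulli random fields]{A short proof of the central limit theorem for weighted Bernoulli random fields under Hannan's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klicnarov\'a, Voln\'y and Wang proved a central limit theorem for weighted sums of Bernoulli random fields under Hannan's condition, by reducing it to a limit theorem for $m$-dependent fields. We give a shorter proof under the same assumptions. The lattice is tiled by cubes, and each summand is conditioned on the innovations in its own cube. An average over the translates of the tiling shows that the resulting sum of independent variables is close to the original sum for some translate, whatever the weights. Lindeberg's classical theorem then gives the result.
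\end{abstract}
\maketitle

\section{Introduction}

This note concerns the asymptotic normality of the weighted sums
\begin{equation}\label{eq:Sn}
S_n=\sum_{j\in\Zd}b_{n,j}X_j,\qquad n\in\N,
\end{equation}
where the real weights are square summable for each $n$, and $\{X_j\}_{j\in\Zd}$ is a Bernoulli random field. The latter means that
\begin{equation}\label{eq:Bernoulli}
X_j=f(T_j\epsilon),\qquad (T_j\epsilon)_i=\epsilon_{i+j},
\end{equation}
for a measurable function $f$ and i.i.d.\ random variables $\epsilon=\{\epsilon_i\}_{i\in\Zd}$, the innovations. Throughout, $X_0$ is centered and square integrable.

For independent $X_j$, Lindeberg's theorem shows that $S_n$ is asymptotically normal once every single weight is negligible. For dependent sequences, Hannan \cite{H73} studied weighted sums under a summability condition on martingale projections. Voln\'y and Wang \cite{VW14} extended this condition to random fields, and proved an invariance principle for sums over rectangles. Under the stronger condition of Wu \cite{W05}, sums over arbitrary sets were treated by El Machkouri, Voln\'y and Wu \cite{EVW13}, and weighted sums by Bierm\'e and Durieu \cite{BD14}. The central limit theorem for general weights under Hannan's condition is due to Klicnarov\'a, Voln\'y and Wang \cite[Theorem 2.5]{KVW16}.

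The proof in \cite{KVW16} conditions each $X_j$ on the innovations in a window centered at $j$. Neighboring windows overlap, so the new field is only $m$-dependent, and its asymptotic normality is taken from a theorem of Heinrich \cite{He88}. The only other proof of the full statement known to us is the variant with growing windows indicated in \cite[Remark 2.9]{KVW16}, which follows \cite{BD14}. The later convergence rates of Giraudo \cite{G17}, which need further assumptions, also go through $m$-dependent fields.

Here we remove the $m$-dependent stage. We tile $\Zd$ by cubes and condition $X_j$ on the innovations in the tile containing $j$. Different tiles then make independent contributions. The price is that the new field is not stationary: the approximation can be poor near the faces of the tiles, and the weights may be concentrated exactly there. Two observations deal with this. First, the usual $L^2$ bound behind Hannan's condition does not need stationarity. Second, after averaging over the translates of the tiling, the error is the same at every site, so that the weights factor out.

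The ingredients have earlier sources. Blocking goes back to Bernstein \cite{B27}, and approximation by a sum of independent conditional expectations is in the spirit of H\'ajek's projection \cite{Ha68}. Bonnerjee and Karmakar \cite{BK26} decouple the blocks of a random field in a related way, by resampling the innovations outside each block, to obtain strong approximations of rectangular sums. Choosing a good translate of a grid by averaging is the shifting technique of Hochbaum and Maass \cite{HM85}. Lemma~\ref{lem:diagonal} is the familiar regrouping of projections by lag (see e.g.\ \cite{DMV07} for $d=1$), and it contains the case $p=2$ of \cite[Lemma 2.2]{KVW16}. As in \cite{KVW16}, Hannan's condition is then used through dominated convergence. What we have not seen elsewhere is the combination in Lemma~\ref{lem:tiling}, which approximates by independent summands in one step, uniformly in the weights.

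Section~\ref{sec:clt} contains the complete proof. Section~\ref{sec:sets} specializes to sums over finite sets, and shows by an example why the tiling has to be translated.

\section{A central limit theorem}\label{sec:clt}

Write $\|\cdot\|$ for the $L^2$ norm, $L_0^2$ for the space of centered square-integrable functions of $\epsilon$, and $\Lambda_r=\{-r,\dots,r\}^d$. For $A\subset\Zd$, let
\[
E_AY=\esp(Y\mid \epsilon_i,\ i\in A).
\]
This orthogonal projection integrates out the innovations outside $A$, so $E_AE_{A'}=E_{A\cap A'}$ by Fubini's theorem. Also, $E_{\Lambda_r}Y\to Y$ in $L^2$ as $r\to\infty$ for $Y\in L_0^2$, because functions of finitely many innovations are dense. The projections of \cite{VW14} are
\[
P_k=\prod_{q=1}^dP^{(q)}_{k_q},\quad k\in\Zd,
\qquad\text{where}\quad
P^{(q)}_\ell=E_{\{i:\,i_q\le \ell\}}-E_{\{i:\,i_q\le \ell-1\}}.
\]
Since $E_AE_{A'}=E_{A\cap A'}$, the $P_k$ are orthogonal projections, they commute with every $E_A$, and $P_kP_{k'}=0$ for $k\ne k'$. Moreover,
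\begin{equation}\label{eq:decomposition}
Y=\sum_{k\in\Zd}P_kY,\qquad Y\in L_0^2.
\end{equation}
Indeed, if $Y=E_{\Lambda_r}Y$, then $\sum_{|\ell|\le r}P_\ell^{(q)}Y$ telescopes to $Y-\esp Y=Y$ for each $q$, whence $\sum_{k\in\Lambda_r}P_kY=Y$. So the orthogonal projection $\sum_kP_k$ fixes a dense subset of $L_0^2$, and therefore all of it.

By \emph{stationarity} we mean that substituting $T_j\epsilon$ for $\epsilon$ preserves laws and turns $X_i$, $E_A$, $P_k$ into $X_{i+j}$, $E_{A+j}$, $P_{k+j}$. Hannan's condition is
\begin{equation}\label{eq:Hannan}
\Delta:=\sum_{k\in\Zd}\|P_0X_k\|=\sum_{k\in\Zd}\|P_kX_0\|<\infty.
\end{equation}
In \cite{KVW16} it is stated with the $L^p$ norm for some $p\ge2$, of which \eqref{eq:Hannan} is the weakest case. We need two lemmas.

\begin{Lem}\label{lem:diagonal}
Let $Y_j\in L_0^2$, $j\in\Zd$. If the right-hand side below is finite, then $\sum_jY_j$ converges unconditionally in $L^2$, and
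\[
\Big\|\sum_{j\in\Zd}Y_j\Big\|\le\sum_{k\in\Zd}\Big(\sum_{j\in\Zd}\|P_{j+k}Y_j\|^2\Big)^{1/2}.
\]
\end{Lem}

\begin{proof}
For finite $J\subset\Zd$, \eqref{eq:decomposition} gives $\sum_{j\in J}Y_j=\sum_k\sum_{j\in J}P_{j+k}Y_j$, and the terms of each inner sum are orthogonal. The triangle inequality yields the bound with $j$ restricted to $J$. By dominated convergence, this bound tends to zero as $r\to\infty$, uniformly over $J$ disjoint from $\Lambda_r$. This is the Cauchy criterion for unconditional convergence, and we let $J\uparrow\Zd$.
\end{proof}

In particular, under \eqref{eq:Hannan} the series $\sum_ja_jX_j$ converges for every $a\in\ell^2(\Zd)$, with norm at most $\Delta\|a\|_{\ell^2}$. So \eqref{eq:Sn} is well defined.

Let $Q_m=\{1,\dots,m\}^d$, and let $\Pi_m$ be the set of the $m^d$ translates of the tiling $\{Q_m+mz:z\in\Zd\}$ of $\Zd$.

\begin{Lem}\label{lem:tiling}
Under \eqref{eq:Hannan}, there are numbers $\eta_m\to0$ with the following property. For every $m\in\N$ and $a\in\ell^2(\Zd)$, some tiling $\pi\in\Pi_m$ satisfies
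\[
\Big\|\sum_{j\in\Zd}a_jX_j-\sum_{B\in\pi}\sum_{j\in B}a_jE_BX_j\Big\|\le\eta_m\|a\|_{\ell^2}.
\]
\end{Lem}

\begin{proof}
Let $\pi(j)$ be the tile of $\pi$ containing $j$, and let $\Av$ denote the average over $\pi\in\Pi_m$. Put
\[
\delta_k(A)=\|(I-E_A)P_kX_0\|,\qquad
\eta_m=\sum_{k\in\Zd}\big(\Av\delta_k(\pi(0))^2\big)^{1/2},
\]
and note that $\delta_k(A)\le\|P_kX_0\|$. By commutation and stationarity,
\[
\|P_{j+k}(X_j-E_{\pi(j)}X_j)\|=\delta_k(\pi(j)-j).
\]
Whatever $j$ is, as $\pi$ runs through $\Pi_m$, the cube $\pi(j)-j$ runs once through the $m^d$ translates of $Q_m$ that contain the origin. Hence $\Av\delta_k(\pi(j)-j)^2$ does not depend on $j$. Lemma~\ref{lem:diagonal} and the concavity of the square root give
\begin{align*}
\Av\Big\|\sum_ja_j(X_j-E_{\pi(j)}X_j)\Big\|
&\le\sum_k\Big(\sum_ja_j^2\Av\delta_k(\pi(j)-j)^2\Big)^{1/2}\\
&=\eta_m\|a\|_{\ell^2}.
\end{align*}
Take a tiling for which the norm is at most its average.

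It remains to see that $\eta_m\to0$. For $m>2r$, the tile $\pi(0)$ contains $\Lambda_r$ for a proportion $(1-2r/m)^d$ of the tilings, and for these $\delta_k(\pi(0))\le\delta_k(\Lambda_r)$. Thus
\[
\limsup_{m\to\infty}\Av\delta_k(\pi(0))^2\le\delta_k(\Lambda_r)^2,
\]
and the right-hand side tends to zero as $r\to\infty$. So the $k$th term of $\eta_m$ tends to zero. It is at most $\|P_kX_0\|$, and dominated convergence applies by \eqref{eq:Hannan}.
\end{proof}

Write $\vec b_n=\{b_{n,j}\}_{j\in\Zd}$, $b_n=\|\vec b_n\|_{\ell^2}>0$ and $\sigma_n^2=\var(S_n)$. We can now state the theorem of Klicnarov\'a, Voln\'y and Wang.

\begin{Thm}[{\cite[Theorem 2.5]{KVW16}}]\label{thm:main}
Suppose that the field \eqref{eq:Bernoulli} satisfies \eqref{eq:Hannan}, and that
\begin{equation}\label{eq:weights}
\lim_{n\to\infty}\sup_{j\in\Zd}\frac{|b_{n,j}|}{b_n}=0
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{\sigma_n^2}{b_n^2}>0.
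\end{equation}
Then $S_n/\sigma_n\Rightarrow\calN(0,1)$.
\end{Thm}

For weights that are almost invariant under shifts, the limiting variance can be identified. We include this consequence for completeness, with the variance computed as in \cite{KVW16}. It plays no part in the proof of the theorem.

\begin{Coro}[{\cite[Corollary 2.6]{KVW16}}]\label{coro:shift}
Suppose that the field \eqref{eq:Bernoulli} satisfies \eqref{eq:Hannan}, and that $\|T_{e_q}\vec b_n-\vec b_n\|_{\ell^2}=o(b_n)$ for each standard basis vector $e_q$. Then $\sigma^2=\sum_j\cov(X_0,X_j)$ converges absolutely, $\sigma_n^2/b_n^2\to\sigma^2$, and $S_n/b_n\Rightarrow\calN(0,\sigma^2)$.
\end{Coro}

\begin{proof}[Proof of Corollary~\ref{coro:shift}]
By \eqref{eq:decomposition} and orthogonality,
\[
\sum_j|\cov(X_0,X_j)|\le\sum_{j,k}\|P_kX_0\|\,\|P_kX_j\|=\Delta^2.
\]
The unit vectors $c_n=\vec b_n/b_n$ satisfy $\|T_jc_n-c_n\|_{\ell^2}\to0$ for every $j$, by the triangle inequality. Dominated convergence then gives
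\[
\frac{\sigma_n^2}{b_n^2}=\sum_j\cov(X_0,X_j)\langle c_n,T_jc_n\rangle\to\sigma^2.
\]
This settles the case $\sigma=0$. If $\sigma>0$, Theorem~\ref{thm:main} applies, since for every $j$ the Cauchy--Schwarz inequality gives
\[
c_{n,j}^2=\sum_{\ell\ge0}\big(c_{n,j+\ell e_1}^2-c_{n,j+(\ell+1)e_1}^2\big)\le2\|T_{e_1}c_n-c_n\|_{\ell^2}.\qedhere
\]
\end{proof}

The only limit theorem we quote is Lindeberg's \cite[Theorem 3.4.10]{D19}. For each $n$, let $Z_n=\sum_B\xi_{n,B}$ be a finite sum of independent centered random variables. If $\|Z_n\|\to1$ and
\begin{equation}\label{eq:Lindeberg}
\lim_{n\to\infty}\sum_B\esp\big(\xi_{n,B}^2\indd{|\xi_{n,B}|>t}\big)=0\qquad\text{for all }t>0,
\end{equation}
then $Z_n\Rightarrow\calN(0,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discarding finitely many $n$, we may set $a_{n,j}=b_{n,j}/\sigma_n$. By \eqref{eq:weights}, $\sum_ja_{n,j}^2\le K$ for a constant $K$, and $\alpha_n:=\sup_j|a_{n,j}|\to0$.
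\medskip

\noindent 1) \emph{The size of the tiles.} For a cube $B$, put $V_B=\sum_{j\in B}|E_BX_j|$. This variable is square integrable, and by stationarity its law is unchanged when $B$ is translated. For fixed $m$,
\[
\lambda_{m,n}:=\esp\big(V_{Q_m}^2\indd{V_{Q_m}>\alpha_n^{-1/2}}\big)\to0\qquad\text{as }n\to\infty.
\]
Hence we can let $m_n\to\infty$ so slowly that $\lambda_{m_n,n}\to0$.
\medskip

\noindent 2) \emph{The independent sum.} Let $\pi_n\in\Pi_{m_n}$ be the tiling that Lemma~\ref{lem:tiling} provides for the weights $\{a_{n,j}\}_j$. The variables
\[
\xi_{n,B}=\sum_{j\in B}a_{n,j}E_BX_j,\qquad B\in\pi_n,
\]
are centered, and they are independent because the tiles are disjoint. Let $Z_n$ be a finite partial sum of $\sum_{B\in\pi_n}\xi_{n,B}$, within $1/n$ of the full sum in $L^2$. Then
\begin{equation}\label{eq:approx}
\|S_n/\sigma_n-Z_n\|\le\sqrt K\,\eta_{m_n}+1/n\to0,
\end{equation}
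and in particular $\|Z_n\|\to1$.
\medskip

\noindent 3) \emph{Lindeberg's condition.} Put $w_{n,B}=\max_{j\in B}|a_{n,j}|$. Then
\[
|\xi_{n,B}|\le w_{n,B}V_B\le\alpha_nV_B
\qquad\text{and}\qquad
\sum_{B\in\pi_n}w_{n,B}^2\le K.
\]
As soon as $\alpha_n^{1/2}\le t$, the inequality $|\xi_{n,B}|>t$ forces $V_B>\alpha_n^{-1/2}$, so the sum in \eqref{eq:Lindeberg} is at most $K\lambda_{m_n,n}\to0$. Therefore $Z_n\Rightarrow\calN(0,1)$, and by \eqref{eq:approx} the same holds for $S_n/\sigma_n$.
\end{proof}

\begin{Rem}
This proof and that of \cite{KVW16} share the decomposition \eqref{eq:decomposition}, an $L^2$ bound and a dominated convergence argument. From there, \cite{KVW16} proves four variance estimates (Lemma 2.8 there), verifies the hypotheses of Heinrich's theorem, and transfers the limit through two changes of normalization. Here no limit theorem for dependent variables is used, and none is reproved along the way. A blocking proof of such a theorem would add a second length scale, with corridors between the blocks whose contribution has to be estimated. Our tiles have a single scale and no corridors. The one step added in exchange is the average over $\Pi_m$.
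\end{Rem}

\section{Central limit theorems for sums over finite sets}\label{sec:sets}

Let $\Gamma_n\subset\Zd$ be finite sets with $|\Gamma_n|\to\infty$, and take $b_{n,j}=\indd{j\in\Gamma_n}$, so that $S_n=\sum_{j\in\Gamma_n}X_j$. Let $\partial\Gamma_n$ consist of the points of $\Gamma_n$ at $\ell^\infty$ distance one from its complement. We recover the limit theorems of \cite[Section 3]{KVW16}.

\begin{Coro}
Suppose that the field \eqref{eq:Bernoulli} satisfies \eqref{eq:Hannan}.
\begin{itemize}
\item[(i)] If $\liminf_n\sigma_n^2/|\Gamma_n|>0$, then $S_n/\sigma_n\Rightarrow\calN(0,1)$.
\item[(ii)] If $|\partial\Gamma_n|/|\Gamma_n|\to0$, then $S_n/|\Gamma_n|^{1/2}\Rightarrow\calN(0,\sigma^2)$.
\end{itemize}
\end{Coro}

\begin{proof}
Here $b_n^2=|\Gamma_n|$, $\sup_j|b_{n,j}|\le1$ and $\|T_{e_q}\vec b_n-\vec b_n\|_{\ell^2}^2\le2|\partial\Gamma_n|$. Apply Theorem~\ref{thm:main} for (i) and Corollary~\ref{coro:shift} for (ii).
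\end{proof}

The variance assumption in (i) cannot be dropped, by \cite[Example 3.2]{KVW16}. The next example shows that, even for such weights, the translation of the tiling in Lemma~\ref{lem:tiling} is needed.

\begin{Example}
Let $d=1$ and $X_j=\epsilon_{j-1}$, with centered innovations of variance one. Take $\Gamma_n=\{1+\ell\,n!:1\le\ell\le n\}$. Then $\Delta=1$ and $\sigma_n^2=b_n^2=n$, so Theorem~\ref{thm:main} applies. For $2\le m\le n$, each $j\in\Gamma_n$ is the left endpoint of its tile $B$ in $\{Q_m+mz:z\in\Z\}$. Hence $E_BX_j=0$, and this tiling approximates $S_n$ by zero. For each of the other $m-1$ tilings, $j-1$ and $j$ lie in the same tile, and the approximation is exact.
\end{Example}

\end{document}
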